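\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Nonnegative curvature in codimension two]
{Lens spaces and twisted cylinders with\\ nonnegative curvature in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no lens space other than $\Sph^3$ can be immersed in $\R^5$
with nonnegative sectional curvature. This settles the case left open by
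Florit and Ziller in their classification of compact nonnegatively curved
submanifolds $M^n\subset\R^{n+2}$, $n\ge3$. We also show, without any
regularity assumption, that such a submanifold with infinite fundamental
group bounds an immersed flat hypersurface with convex cross section, and
that every cross section and every twist occur. As a consequence we list,
up to diffeomorphism, all complete nonnegatively curved Euclidean
submanifolds of codimension two.
\end{abstract}
\maketitle

In codimension one, nonnegative curvature forces a compact Euclidean
submanifold of dimension at least two to bound a convex body \cite{Sa}. In
codimension two and dimension $n\ge 3$, the work of Weinstein \cite{We} and
Moore \cite{M2} shows that positive curvature leaves only homotopy spheres,
and nonnegative curvature was taken up by Baldin and Mercuri \cite{BM1,BM2}.
The strongest result so far is due to Florit and Ziller
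\cite[Theorem A]{FZ1}. It says that a compact $M^n\subset\R^{n+2}$, $n\ge3$,
with nonnegative sectional curvature is diffeomorphic to a sphere, or is a
product of two convex hypersurfaces of dimension at least two, or is
isometric to a quotient $(\Sph^{n-1}\times\R)/\Z$ of a product metric, or is
diffeomorphic to a lens space $\Sph^3/\Z_k$.

Two questions remained. The first is whether the lens spaces with $k>1$
occur. It led to the intrinsic study in \cite{FZ2,FZ3}, but it was not
decided there, even when the set of flat points is small. The second is how
the twisted cylinders $(\Sph^{n-1}\times\R)/\Z$ can be immersed. They were
known to be compositions with flat hypersurfaces under regularity
assumptions, see \cite{BDT} and \cite[Section 3]{FZ1}.

We answer both. Let $K\subset\R^n$ be a compact convex body with smooth
boundary and barycenter at the origin, let $\sigma\in O(n)$ preserve $K$, and
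let $\lambda>0$. We write
$$
K_{\sigma,\lambda}=(K\times\R)/\Z,\qquad (y,s)\sim(\sigma y,s+\lambda),
$$
for the resulting flat $(n+1)$-manifold with boundary.

\begin{main}\label{A}
Let $M^n$, $n\ge3$, be compact with nonnegative sectional curvature, and let
$f:M^n\to\R^{n+2}$ be an isometric immersion. There are exactly three
possibilities:
\begin{itemize}
\item[$a)$] $M^n$ is diffeomorphic to $\Sph^n$;
\item[$b)$] $f$ is the product of two compact convex hypersurfaces of
dimensions $k$ and $n-k$, where $2\le k\le n-2$;
\item[$c)$] $M^n$ is isometric to the boundary of some $K_{\sigma,\lambda}$,
and $f$ extends to an isometric immersion
$\bar f:K_{\sigma,\lambda}\to\R^{n+2}$ of class $C^2$, smooth on an open
dense set.
\end{itemize}
In particular, no lens space $\Sph^3/\Z_k$ with $k>1$ admits an immersion in
$\R^5$ with nonnegative sectional curvature.
\end{main}

In case $(c)$, $M^n$ is diffeomorphic to $\Sph^{n-1}\times\Sph^1$ if
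$\det\sigma=1$, and otherwise to the mapping torus
$\Sph^{n-1}\tilde\times\,\Sph^1$ of a reflection. An example of the latter
was given in \cite{FZ1}. Our second result shows that $K$ and $\sigma$ are
in fact arbitrary, while a nontrivial twist requires a minimal length, as it
does for flat Moebius bands in $\R^3$ \cite{HW}.

\begin{main}\label{B}
For any $K$ and $\sigma$, and all sufficiently large $\lambda$, there is a
smooth isometric immersion of $K_{\sigma,\lambda}$ in $\R^{n+2}$. On the
other hand, in case $(c)$ of Theorem \ref{A} one has
$\lambda\ge|\sigma y-y|$ for all $y\in K$.
\end{main}

We do not determine the optimal bound on $\lambda$, nor whether $\bar f$ is
always $C^\infty$.

The topological classification holds without compactness and in all
dimensions. The reduction to the compact case is essentially that of Noronha
\cite{N2,N3}, and we include a short proof.

\begin{cor*}
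A manifold $M^n$ has an immersion in $\R^{n+2}$ whose induced metric is
complete and nonnegatively curved if and only if it is diffeomorphic to
$S\times\R^m$, $m\ge0$, where $S$ is a point, the open Moebius band, $\RP^2$,
or one of
$$
\Sph^k,\qquad \Sph^k\times\Sph^l,\qquad \Sph^k\tilde\times\,\Sph^1,
\qquad k,l\ge1.
$$
\end{cor*}

That $\RP^2$ does occur is a consequence of the recent preprint \cite{OA},
which shows that every closed Riemannian surface immerses isometrically in
$\R^4$. Nothing else in this paper depends on that result.

\medskip

Let us describe why lens spaces are impossible. We start from two facts
proved in \cite{FZ1}. Where the relative nullity vanishes, there is a unit
normal $\eta$ whose shape operator has rank one. Moreover, a generic height
function has equally many critical points of index $0$ and $1$. The level
sets of $\eta$ are pieces of convex surfaces in affine $3$-spaces. The
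difficulty is to continue them through the set of flat points, which can be
arbitrarily irregular, and they really do stop there in the switched
$3$-sphere of \cite[Example 2]{FZ1}. We interpret the second fact as a
partial tightness in the sense of Kuiper \cite{Ku}: no hyperplane separates
two simply linked loops. This excludes switching, and makes the extended
level sets globally convex. Their remaining holes are planar, and we fill
them using Rauch comparison. Thus every $2$-cell of a generic height function
is attached along a circle that already bounds over $\Z$, and so $H_1(M,\Z)$
has no torsion.

\section{Preliminaries}

All manifolds are connected, and $f:M^n\to\R^{n+2}$ is a smooth isometric
immersion of a manifold with nonnegative sectional curvature. We denote by
$\alpha$ its second fundamental form, and regard the shape operators $A_v$
also as bilinear forms. The Hessian of the height function $h_v=\la f,v\ra$
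at a critical point is $A_v$. By \cite{We}, each normal space has an
orthonormal basis $\{\xi,\eta\}$ with
\begin{equation}\label{AB}
A=A_\xi\ge0,\qquad B=A_\eta\ge0,
\end{equation}
and the curvature operator is $\hat R=\Lambda^2A+\Lambda^2B$. Hence
\begin{equation}\label{flatplane}
AX\wedge AY=BX\wedge BY=0\quad\text{if the plane $X\wedge Y$ has zero curvature.}
\end{equation}

Let $\Delta=\ker A\cap\ker B$ be the relative nullity and $\nu=\dim\Delta$.
By \eqref{AB}, $X\in\Delta$ if and only if $\alpha(X,X)=0$. Along a curve
tangent to $\Delta$, the subspace $f_*TM\subset\R^{n+2}$ is constant. We call
a geodesic {\it straight} if $f$ maps it into a line or, equivalently, if it
is tangent to $\Delta$. On an open set where $\nu$ is constant, $\Delta$ is
integrable with totally geodesic leaves. The next lemma needs no such open
set.

\begin{lem}\label{straight}
$i)$ $\Delta$ is parallel along every straight segment.

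$ii)$ A unit speed curve tangent to $\Delta$, along which $\nu=1$, is a
straight geodesic.
\end{lem}
\begin{proof}
$i)$ Let $e$ be the unit tangent of the segment, $Y\perp e$ a parallel unit
field, and $u=\alpha(Y,Y)$. Since $e\in\Delta$, both $R(e,\cdot)$ and
$R^\perp(e,\cdot)$ vanish along the segment. The Codazzi equation thus gives
$$
(\nabla_Y\alpha)(e,e)=0,\qquad (\nabla_Y\alpha)(e,Y)=u',\qquad
(\nabla^2_{Y,Y}\alpha)(e,e)=u''.
$$
Transport the plane $e\wedge Y$ a distance $r$ along the geodesic in direction
$Y$. Its curvature is $r^2(\frac12\la u'',u\ra-|u'|^2)+O(r^3)$, and so
$\la u'',u\ra\ge2|u'|^2$. It follows that $1/|u|$ is concave where $u\neq0$.
A concave function on a bounded interval is bounded above, and hence $u$
vanishes either everywhere or nowhere.

$ii)$ Let $e$ be the tangent and $Z=\nabla_ee$. Differentiating
$\alpha(e,\cdot)=0$ gives
$(\nabla_Z\alpha)(e,e)=(\nabla_e\alpha)(e,Z)=-\alpha(Z,Z)$. The function
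$\la\alpha(e,e),\alpha(Z,Z)\ra-|\alpha(e,Z)|^2$, with $e$ and $Z$ transported
in direction $Z$, is nonnegative and vanishes initially. Its derivative
$-|\alpha(Z,Z)|^2$ is therefore zero. So $Z\in\Delta\cap e^\perp=0$.
\end{proof}

\begin{lem}\label{rank}
Let $\nu$ be constant on an open set $W$, and let $\gamma:[0,b]\to M$ be a
geodesic with $\gamma([0,b))$ in a leaf of $\Delta|_W$. If a smooth map
$\varphi$, defined near $\gamma$, is locally constant along the leaves of
$\Delta|_W$, then $\rk d\varphi_{\gamma(b)}\ge\rk d\varphi_{\gamma(0)}$.
\end{lem}
\begin{proof}
Extend $\gamma'(0)$ to a local section $Z$ of $\Delta$. For $s<b$ we have
$\varphi(\exp sZ)=\varphi$ near $\gamma(0)$. Differentiate at $\gamma(0)$ and
let $s\to b$.
\end{proof}

Suppose now that $\eta$ is a unit normal field such that $A_\eta$ and $d\eta$
have rank one. Locally $\eta=\eta(t)$, for a submersion $t$ and a regular
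curve $\eta(t)$. From $\la df,\eta\ra=0$ we obtain successively, for some
function $c(t)$,
\begin{equation}\label{env}
\la f,\eta\ra=c,\qquad \la f,\eta'\ra=c',\qquad
\la df,\eta'\ra=-\rho\,dt,\qquad A_\eta=\rho\,dt^2,
\end{equation}
where $\rho=\la f,\eta''\ra-c''$. In particular, on each level set of $t$,
$\rho$ is an affine function of $f$.

Our last lemma is a version in higher codimension of the convexity of the
planar pieces of a nonnegatively curved hypersurface, cf.\ \cite{Sa}.

\begin{lem}\label{fill}
Let $M$ be compact and let $F\subset\R^{n+2}$ be a compact convex set of
dimension two. Let $\gamma$ be a loop in $M$ along which $f_*TM$ is constant,
and such that $f\circ\gamma$ is a covering of $\partial F$. Then $\gamma$ is
null homotopic in every neighborhood of $f^{-1}(F)$.
\end{lem}
\begin{proof}
We can assume that $\gamma$ is Lipschitz, and that $F$ contains a square
circumscribed to a small disk $D_r$ centered at the origin. The plane of $F$
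is contained in the constant space $f_*TM$. Cut $F$ along a line to get a
convex set $F'\supset D_r$, in such a way that $\partial F$ and $\partial F'$
are at distance at most $\e$ along each ray from the origin. We claim that,
for $\e$ depending only on $r$ and $M$, the loop $\gamma$ is homotopic in
$f^{-1}(F)$ to a loop with the same properties with respect to $F'$.

Consider an arc of $\gamma$ that covers once the arc cut off from
$\partial F$. Set $z=f\circ\gamma$ and $E=-z/|z|$, and let
$\bar z=z+\delta E$ be the radial projection of $z$ to the chord, so that
$0\le\delta\le\e$. We view $E$ as a vector field along $\gamma$, and put
$\bar\gamma=\exp_\gamma(\delta E)$. Since $f_*TM$ is constant along $\gamma$,
the covariant derivative of $E$ is $-\gamma'^\perp/|z|$, where $\perp$ denotes
the component orthogonal to $E$. Consider, along the geodesic in direction
$E$, the normal Jacobi fields with $J'(0)=-J(0)/|z|$. For small $\e$ they have
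no focal point up to distance $\e$, so Rauch comparison gives
$|J(\delta)|\le(1-\delta/|z|)|J(0)|$. Hence $|\bar\gamma'|\le|\bar z'|$ almost
everywhere.

Now $\bar z$ runs monotonically over the chord, and $f\circ\bar\gamma$ has the
same endpoints. So $f\circ\bar\gamma=\bar z$. The geodesic from $\gamma(s)$ to
$\bar\gamma(s)$ has length $\delta=|z-\bar z|$, and is therefore straight.
Thus it lies in $f^{-1}(F)$, and $f_*TM$ is constant along it. This proves the
claim.

Finitely many such cuts reduce $F$ to the square. So $\gamma$ is homotopic in
$f^{-1}(F)$ to a loop of length $O(r)$, and $r$ is arbitrarily small.
\end{proof}

\section{Twisted cylinders}

In this section $M=N^{n-1}\times\R$ is a Riemannian product, $n\ge3$, with
$N$ simply connected. We denote by $s$ the last coordinate, and set
$$
T=\partial_s,\qquad \tau=f_*T,\qquad \kappa=|\alpha(T,T)|,\qquad
O=\{\kappa>0\}.
$$
Notice that $d\tau=\alpha(T,\cdot)$ vanishes outside $O$. In the first
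proposition $N$ need not be complete, which will matter in
Section \ref{lens}.

\begin{prop}\label{leaves}
Assume that $N$ is not flat and that $\rk d\tau\le1$ everywhere.
\begin{itemize}
\item[$i)$] $O$ is foliated by graphs $\Lambda$ of functions $\ell:N\to\R$, on
each of which $\tau$ is constant. The map
$g_\Lambda(y)=f(y,\ell(y))-\ell(y)\tau$ is an isometric immersion of $N$ into
an affine $n$-space orthogonal to $\tau$, and $\ell$ is an affine function of
$g_\Lambda$.
\item[$ii)$] On the region $\cR$ between two leaves,
$|\alpha(T,X)|\le C\kappa|X|$ for a constant $C$.
\item[$iii)$] If $A_\Lambda$ is the second fundamental form of $g_\Lambda$,
then $A_\Lambda\otimes A_\Lambda$ does not depend on $\Lambda$. At the points
of $\cR\setminus O$, the image of $\alpha$ lies in a line.
\end{itemize}
\end{prop}
\begin{proof}
On $O$ write $d\tau=\kappa\,\theta\otimes\eta$, where $\eta$ is a unit normal
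and $\theta(T)=1$. Let $\xi\perp\eta$ be a local unit normal, $A=A_\xi$ and
$B=A_\eta$. Then $AT=0$, and $R(\cdot,T)=0$ gives $B=\kappa\theta^2$. Locally
$\tau$ takes values in a curve. If $t$ is its arc length, then
$dt=\kappa\theta$ and $\eta=\tau'(t)$. So \eqref{env} applies and yields
$$
\kappa=1/\rho,\qquad \theta=-\la df,\eta'\ra .
$$
Along a leaf $\Lambda$ of $\ker\theta$, the vectors $\tau,\eta,\eta',\eta''$
and the number $c''$ are constant. Hence $|\theta|$ is bounded on $\Lambda$,
and $\kappa$ stays away from zero along paths of finite length in $\Lambda$.
So the local diffeomorphism $\Lambda\to N$ has the path lifting property, and
$\Lambda$ is the graph of a function $\ell$.

For $X\in TN$ we have $dg_\Lambda(X)=f_*X$, evaluated on $\Lambda$. So
$g_\Lambda$ is an isometric immersion into an affine space orthogonal to
$\tau$ and $\eta$, with second fundamental form $A|_{TN}$. The vector
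$\omega=\eta'+\tau$ is orthogonal to $\tau$ and $\eta$, and
$\theta=ds-d\ell$ on $\Lambda$. Thus $d\ell=\la dg_\Lambda,\omega\ra$, which
proves $(i)$.

For $(ii)$ it suffices to bound $\omega$ on $\cR\cap O$. Suppose that
$|\omega_k|\to\infty$ for leaves $\Lambda_k\subset\cR$, and fix a compact ball
$N_0\subset N$ that is not flat. On $N_0$ the functions $\ell_k$ are bounded
and the maps $g_{\Lambda_k}$ are bounded in $C^2$. A subsequence converges in
$C^1$ to an isometric immersion of $N_0$ into an affine space orthogonal to
the limits of $\tau_k$, $\eta_k$ and $\omega_k/|\omega_k|$. This space has
dimension $n-1$, so $N_0$ is flat, a contradiction.

For $(iii)$, extend $B$ by zero outside $O$. Consider on $\cR$ the continuous
tensor
$$
\Theta(X,Y,Z,W)=\la\alpha(X,Y),\alpha(Z,W)\ra-B(X,Y)B(Z,W),
$$
which equals $A\otimes A$ on $O$. There, the normal connection form is a
multiple of $\theta$, so the Codazzi equation reads
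$(\nabla_TA)X=(\nabla_XA)T=0$. Thus $\nabla_T\Theta=0$ on $O$. At a zero of
$\kappa$, part $(ii)$ gives
$|(\nabla_Y\alpha)(T,X)|\le C|X|\,|(\nabla_Y\alpha)(T,T)|$. Using this twice,
together with the symmetry of $\nabla\alpha$,
$$
|(\nabla_T\alpha)(X,Y)|\le C^2|X|\,|Y|\,|(\nabla_T\alpha)(T,T)|.
$$
The right hand side vanishes if the zero is not isolated on its line
$\{y\}\times\R$. Since $B\otimes B=O(\kappa^2)$, we get $\nabla_T\Theta=0$ at
such a point. So, along each line, $\Theta$ is continuous and has derivative
zero outside a countable set. It is therefore constant along the lines, and
both assertions in $(iii)$ follow.
\end{proof}

\begin{prop}\label{ext}
Assume that $N$ is compact and $O\neq\emptyset$. Then $\rk d\tau\le1$, and $N$
is isometric to the boundary of a convex body $K\subset\R^n$, in such a way
that the leaves are hyperplane sections of $\partial K\times\R$.

Between any two of these hyperplanes, $f$ extends to a $C^2$ isometric
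immersion $\bar f$ of the corresponding part of $K\times\R$. This extension is
smooth on an open dense set, and is a rigid motion on the convex hull of each
leaf. An isometry $\gamma\ne{\rm id}$ of $M$ with $f\circ\gamma=f$ extends to
an isometry of $K\times\R$ that preserves $\bar f$ and fixes no interior point
of its domain.
\end{prop}
\begin{proof}
Let $W$ be the open set where $\rk d\tau=2$, and take $A,B$ as in \eqref{AB}.
On $W$ the vectors $AT$ and $BT$ are independent. By \eqref{flatplane}, $A$
and $B$ have rank one, and so $\nu=n-2>0$. As $\tau$ is constant along
$\Delta$, Lemma \ref{rank} shows that a geodesic in a leaf of $\Delta|_W$
never leaves $W$. Being complete and straight, it is a line in $N\times\R$,
hence tangent to $T$. But $T\notin\Delta$ on $W$. So $W$ is empty and
Proposition \ref{leaves} applies.

By \cite{Sa}, each $g_\Lambda$ is an embedding onto the boundary of a convex
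body. We can thus assume $A_\Lambda\ge0$, and then $A_\Lambda$ is independent
of $\Lambda$ by Proposition \ref{leaves} $(iii)$. So all $g_\Lambda$ are
congruent, and we identify $N$ with $\partial K$. Each leaf is now the graph
over $\partial K$ of an affine function $\ell$ on $\R^n$. The formula
$I_\ell(y,s)=g_\Lambda(y)+s\tau|_\Lambda$ defines an affine isometric
embedding $I_\ell:\R^{n+1}\to\R^{n+2}$, which is the only one that agrees with
$f$ to first order along this graph.

Fix two leaves $\ell_0<\ell_1$, and let $\cF$ be the closure, among affine
functions, of the set of leaves between them. It is compact and totally
ordered, and by passing to limits $I_\ell$ exists for all $\ell\in\cF$. If
$\ell\in\cF$ is not a leaf, then $\kappa$ vanishes on its graph. If
$\ell_-\le\ell_+$ are distinct consecutive elements of $\cF$, then $\kappa$
vanishes between their graphs, so $f$ agrees there with $I_{\ell_-}$ to first
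order. We add to $\cF$ all convex combinations of such pairs. The graphs over
$K$ of the elements of $\cF$ then cover the region between $\ell_0$ and
$\ell_1$, and their slopes are bounded. We define $\bar f=I_\ell$ on the graph
of $\ell$.

Take $\ell\le\tilde\ell$ in $\cF$, and write $I=I_\ell$,
$\tilde I=I_{\tilde\ell}$. Since $\kappa\theta=dt$ on $O$, the number
$$
m=\int_{\ell(y)}^{\tilde\ell(y)}\kappa(y,s)\,ds
$$
does not depend on $y\in\partial K$. Therefore
$m\le\bar\kappa\min_K(\tilde\ell-\ell)$, where $\bar\kappa$ is the maximum of
$\kappa$ between the two graphs. Integrating $\alpha(T,\cdot)$ along the lines
over two points of $\partial K$ with different tangent spaces, and using
Proposition \ref{leaves} $(ii)$, we get the first of the estimates
\begin{equation}\label{est}
|d\tilde I-dI|\le Cm,\qquad
|\tilde I-I|\,(y,\tilde\ell(y))\le m\,(\tilde\ell-\ell)(y),\quad y\in K.
\end{equation}
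For $y\in\partial K$, the second one follows by integrating $\tau$ along the
line over $y$. It extends to $K$ because its left hand side is convex in $y$
and its right hand side is affine. The same estimate holds at $(y,\ell(y))$.

If $z$ and $\tilde z$ lie on the two graphs, then $\tilde\ell-\ell$ is at most
$C|z-\tilde z|$ at their projections to $K$. So
$m\le C\bar\kappa|z-\tilde z|$. By \eqref{est}, $\bar f$ is well defined and
differentiable, $d\bar f=dI_\ell$ on the graph of $\ell$, and
\begin{equation}\label{lip}
|d\bar f(\tilde z)-d\bar f(z)|\le C\bar\kappa\,|\tilde z-z|.
\end{equation}
The leaves form locally smooth families $\ell_t$ with
$\partial_t\ell_t=1/\kappa>0$ on $\partial K$. Hence $\partial_t\ell_t>0$ on
$K$, and $\bar f$ is smooth on the union of the convex hulls of the leaves. If
$z$ is not in this union, no element of $\cF$ through $z$ is a leaf, so
$\bar\kappa\to0$ as $\tilde z\to z$. Then \eqref{lip} shows that the second
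derivative of $\bar f$ vanishes and is continuous at $z$. Thus $\bar f$ is
$C^2$. It is affine between each pair $\ell_\pm$, and hence smooth on an open
dense set.

Finally, $\gamma$ preserves the product structure, the leaves and $A_\Lambda$.
So it extends to an isometry of $K\times\R$, and this preserves $\bar f$ by
the uniqueness of $I_\ell$. At a fixed point we would have
$d\bar f\circ d\gamma=d\bar f$, and so $\gamma={\rm id}$.
\end{proof}

We can now prove case $(c)$ of Theorem \ref{A} for a compact quotient
$(N\times\R)/\Gamma$ with $N$ compact. The lift of $f$ is bounded, so
$O\ne\emptyset$, and the images of a leaf under $\Gamma$ go to both ends.
Hence $\bar f$ is defined on all of $K\times\R$. The group $\Gamma$ acts
freely, discretely and cocompactly on the line over the barycenter of $K$. It
is therefore generated by a map $(y,s)\mapsto(\sigma y,s+\lambda)$, and
$\bar f$ descends to $K_{\sigma,\lambda}$.

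\begin{proof}[Proof of Theorem \ref{B}]
For the inequality, take a leaf $\ell$ and set $d(y)=\ell(y)-\ell(\sigma y)$.
The map $\bar f$ preserves distances on the graph of $\ell$, it is
$1$-Lipschitz, and $\bar f(y,\ell(y))=\bar f(\sigma y,\ell(y)+\lambda)$.
Comparing this point with $\bar f(\sigma y,\ell(\sigma y))$ gives
$$
|\sigma y-y|^2+d(y)^2\le(\lambda+d(y))^2,\quad\text{that is,}\quad
|\sigma y-y|^2\le\lambda^2+2\lambda d(y).
$$
The left hand side is invariant under $\sigma$, and the averages of $d$ over
$y,\sigma y,\dots,\sigma^jy$ tend to zero. So $|\sigma y-y|\le\lambda$.

For existence, let $\beta\in\R^{n+1}$ be a unit vector not orthogonal to $T$.
Bend $\R^{n+1}\subset\R^{n+2}$ as a cylinder over a plane curve, inside a slab
orthogonal to $\beta$. Beyond the slab the immersion is again a rigid motion,
whose linear part has been multiplied by any prescribed rotation of the plane
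spanned by $\beta$ and $e_{n+2}$. These rotations generate $SO(n+2)$.

Make finitely many such bends along $K\times\R$, so far apart that the slabs
are disjoint in $K\times\R$. We can arrange that the linear part is the
inclusion on the first unbent piece and $\sigma^{-1}\oplus1$ on the last, and
that each of $\pm e_1,\dots,\pm e_{n+2}$ is the direction of the axis on some
unbent piece. By lengthening these pieces we make the axis close up, with any
sufficiently large total length $\lambda$. This gives the desired immersion of
$K_{\sigma,\lambda}$.
\end{proof}

\section{Lens spaces}\label{lens}

By \cite[Theorem A]{FZ1} and the previous section, Theorem \ref{A} will follow
once we exclude lens spaces. So assume that $f:M^3\to\R^5$ has nonnegative
curvature, where $M^3=\Sph^3/\Z_k$ with $k>1$. Let $U$ be the open set where
$\nu=0$. We use the following from
\cite[Proposition 2.6 and Corollary 2.9]{FZ1}, which refine an inequality of
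Chen \cite{Ch} and Moore \cite{M2}.

\begin{prop}\label{wide}
$i)$ On $U$, the basis in \eqref{AB} can be ordered so that $\rk A=2$,
$\rk B=1$ and $\ker A\oplus\ker B=TM$.

$ii)$ For almost every $v$, $h_v$ is a Morse function with the same number of
critical points of index $0$ and $1$.
\end{prop}

On $U$, the determinant of $A_{x\xi+y\eta}$ is a positive multiple of $x^2y$.
Hence $\xi$ and $\eta$ are unique and smooth, and every singular shape
operator is semidefinite. The shape operator $A_{x\xi+y\eta}$ is nonsingular
of index two exactly when $x<0<y$.

Moreover, $d\eta$ has rank one on $U$, as in \cite{FZ1}. Indeed, let $w$ be
the normal connection form and let $X,Y$ be independent sections of $\ker B$.
The Codazzi equation gives $B[X,Y]=\pm A(w(X)Y-w(Y)X)$. The images of $A$ and
$B$ meet only at $0$ and $A$ is injective on $\ker B$, so $w$ vanishes on
$\ker B$.

Everything below rests on the following consequence of part $(ii)$.

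\begin{lem}\label{link}
Let $\Sigma\times[-\delta,\delta]$ be embedded in $M$, where $\Sigma$ is a
surface. Let $D\subset\Sigma$ be a closed disk, and $\beta$ a path in $\Sigma$
from an interior point of $D$ to a point outside $D$. Then there are no
$v\in\R^5$ and $m\in\R$ such that $h_v<m$ on $\partial D\times\{0\}$ and
$h_v>m$ on the boundary of the rectangle $\beta\times[-\delta,\delta]$.
\end{lem}
\begin{proof}
Otherwise we can take $v$ as in Proposition \ref{wide} $(ii)$, and $m$ a
regular value. We use coefficients in $\Z_p$, for a prime $p$ dividing $k$.
The $1$-skeleton of the cell complex of $h_v$ is a connected graph with Euler
characteristic zero. So its first homology has dimension one, as does
$H_1(M)$, and hence all $2$-cells have zero boundary. Therefore
$H_1(\{h_v\le m\})\to H_1(M)$ is injective, and $\partial D\times\{0\}$ bounds
a chain in $\{h_v\le m\}$. Together with $D\times\{0\}$, this chain forms a
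$2$-cycle whose intersection number with the boundary of the rectangle is
$\pm1$. But the latter is null homotopic.
\end{proof}

Let $\Omega\supset U$ be the open set where the image of $\alpha$ spans the
normal plane. For $q\in\Omega\setminus U$, let $S_q$ be the union of the
straight segments through $q$.

\begin{lem}\label{seg}
If $q\in\Omega\setminus U$, then $S_q$ is a compact segment, possibly a point,
contained in $\Omega\setminus U$. Along it,
$\alpha=a^2\zeta_1+b^2\zeta_2$, where $a,b$ are independent $1$-forms and
$\zeta_1,\zeta_2$ are constant orthonormal vectors.
\end{lem}
\begin{proof}
The curvature tensor has nontrivial nullity at every point, since the nullity
contains $\Delta$, and equals $\ker A$ on $U$. By \cite[Theorem A]{FZ2}, each
component of the set $V$ of nonflat points is then covered by a product
$N^2\times\R$, with $T$ spanning the nullity. Here $d\tau$ has rank one over
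$U$ and vanishes elsewhere. Since $f$ is bounded, every point of
$N^2\times\R$ lies between two leaves. So Proposition \ref{leaves} $(iii)$
gives $\Omega\cap V=U$, and $q$ is a flat point.

At $q$, both operators in \eqref{AB} thus have rank one, with different
kernels. Hence $\nu(q)=1$ and $S_q$ is a segment, compact because $f$ is
bounded. By Lemma \ref{straight}, $\nu=1$ along $S_q$. Also $S_q$ misses $V$,
as $V$ is a union of complete nullity geodesics. So $\alpha$ has the stated
form along $S_q$, and it remains to see that the $\zeta_i$ are constant.

Let $e$ be tangent to $S_q$, and take $X\in\ker b$, $Y\in\ker a$ with
$a(X)=b(Y)=1$. At a flat point all sectional curvatures attain their minimum,
so $\nabla R=0$. Differentiating
$\la\alpha(e,X),\alpha(Y,Y)\ra-\la\alpha(e,Y),\alpha(X,Y)\ra$ in direction $X$
and using the Codazzi equation, we get
$\la(\nabla_e\alpha)(X,X),\zeta_2\ra=0$. Differentiating
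$\la\alpha(X,X),\zeta_2\ra=0$ along $S_q$ now yields
$\la\zeta_1,\zeta_2'\ra=0$. The normal plane is constant along $S_q$, so the
lemma follows.
\end{proof}

In the switched sphere of \cite{FZ1}, $\eta$ tends to $\zeta_1$ at one end of
such a segment and to $\zeta_2$ at the other. This cannot happen in a lens
space.

\begin{prop}\label{noswitch}
The field $\eta$ extends from $U$ to a smooth unit normal field on $\Omega$
such that $B=A_\eta\ge0$ and $d\eta$ both have rank one.
\end{prop}
\begin{proof}
Fix $q\in\Omega\setminus U$, a unit vector $e\in f_*\Delta(q)$, and
$v_0=\zeta_2-\zeta_1$. Along $S_q$, the operator $A_{v_0}$ is indefinite with
kernel $\Delta$. We use $z=h_e$ as a coordinate near $S_q$, and let $J_0$ be
its range on $S_q$. By the Morse lemma with parameters, there are $\delta>0$
and a compact interval $J$ containing $J_0$ in its interior with the following
property. For each $v$ near $v_0$ there are coordinates
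$(r,s,z)\in[-\delta,\delta]^2\times J$ around $S_q$, depending smoothly on
$v$, in which
$$
h_v=\phi_v(z)-r^2+s^2 .
$$
In the same coordinates, $h_{v-te}=\phi_v(z)-tz-r^2+s^2$. Since
$\phi_{v_0}'=0$ on $J_0$, we can shrink $J$ and the neighborhood of $v_0$ so
that $|J|\max|\phi_v'|<\delta^2/16$.

\smallskip
{\it Claim 1. The function $\phi_v''$ does not change sign on $J$.}

Otherwise, reversing $z$ if necessary, $\phi_v''(z_1)>0>\phi_v''(z_2)$ with
$z_1<z_2$. Let $t$ be a regular value of $\phi_v'$ slightly below its maximum
on $[z_1,z_2]$, and set $\psi=\phi_v-tz$. Then $\psi$ has a strict local
maximum $z_*\in(z_1,z_2)$. As $t$ tends to that maximum, $z_*$ stays away from
$z_1$, and $\psi$ tends to a function that is nonincreasing on $[z_1,z_2]$ and
strictly decreasing near $z_1$. So we can assume $\psi(z_1)>\psi(z_*)$. The
oscillation of $\psi$ on $J$ is less than $\delta^2/8$. In the surface
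$\Sigma=\{s=0\}$, take
$$
D=\{|r|\le\delta/2,\ |z-z_*|\le\e\},\qquad
\beta=\{r=0,\ z_1\le z\le z_*\},
$$
with $\e$ small. For $m$ slightly below $\psi(z_*)$, the function $h_{v-te}$
contradicts Lemma \ref{link}.

\smallskip
{\it Claim 2. The function $\phi_{v_0}$ is not constant on any interval
properly containing $J_0$.}

Over such an interval, the curve $r=s=0$ consists of critical points of
$h_{v_0}$. At these, $A_{v_0}$ is indefinite and has the tangent of the curve
in its kernel. So they are not in $U$, and they have $\nu=1$ and
$\Delta=\ker A_{v_0}$. By Lemma \ref{straight} the curve is straight, which
contradicts the definition of $S_q$.

\smallskip

By Claim 2, $\phi_{v_0}''(z)\ne0$ for some $z$ arbitrarily close to either end
of $J_0$. The point $(0,0,z)$ is a nondegenerate critical point of a height
function, and hence lies in $U$. So both ends of $S_q$ are in $\overline U$.
Exchanging $\zeta_1$ and $\zeta_2$ if necessary, we can assume that
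$\phi_{v_0}''<0$ somewhere. By Claim 1, $\phi_v''\le0$ on $J$ for all $v$ near
$v_0$.

For $y\in U$ near $S_q$, let $v$ be the normal component of $v_0$ at $y$. Then
$y$ is a critical point of $h_v$ and $A_v$ is indefinite, hence nonsingular.
Its index is two, since $\phi_v''\le0$. Thus $\la v,\eta(y)\ra>0$. As $y$
approaches $S_q$, any limit of $\eta(y)$ has a nonnegative shape operator of
rank at most one, so it is $\zeta_1$ or $\zeta_2$. We conclude that
$\eta(y)\to\zeta_2$.

Along $S_q$, $\zeta_2$ is a simple root of the quadratic form
$\zeta\mapsto\det(A_\zeta|_{\ker dz})$ on the normal plane. So it extends near
$S_q$ to a smooth unit normal field $\hat\eta$ of roots, and $\hat\eta=\eta$
on $U$ by the previous paragraph. Let $y\notin U$ be close to $S_q$. Then all
of $S_y$ is close to $S_q$, since a limit of straight segments is straight. By
Lemma \ref{seg}, $\hat\eta$ is constant along $S_y$, with $A_{\hat\eta}\ge0$
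of rank one. So $\hat\eta(y)$ is the limit of $\eta|_U$ at either end of
$S_y$. This description does not involve $q$, and hence the local extensions
agree.

Finally, $\rk d\eta\le1$ on $\Omega\cap\overline U$ by continuity. On the open
set $\Omega\setminus\overline U$ we have $\nu=1$, and $\eta$ is constant along
the leaves of $\Delta$, which end in $\Omega\cap\overline U$. By Lemma
\ref{rank}, $\rk d\eta\le1$ there as well. The rank is one because $B\neq0$.
\end{proof}

Thus $\ker B=\ker d\eta$ defines a foliation of $\Omega$ by surfaces, and
\eqref{env} holds, with $t$ the arc length of the curve $\eta$. Let $L$ be a
leaf that meets $U$. Since $\eta$ separates nearby plaques, $L$ is embedded
and closed in $\Omega$. From now on $\eta,\eta',\eta'',c,c',c''$ stand for
their constant values along $L$. So $f(L)$ lies in the affine $3$-space
$$
P=\{x\in\R^5:\ \la x,\eta\ra=c,\ \la x,\eta'\ra=c'\},
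$$
and $\rho$ is an affine function on $P$, positive on $f(L)$. Moreover, by
continuity,
\begin{equation}\label{limit}
\rho\,A_\eta=dh_{\eta'}\otimes dh_{\eta'}\qquad\text{on }\overline L .
\end{equation}

The second fundamental form of $f|_L:L\to P$ is a nonzero multiple of
$\alpha|_{TL}$. It is definite on $L\cap U$, and by Lemma \ref{seg} it has
rank one elsewhere. So $f|_L$ is a locally convex surface without planar
points. Let $u(y)$ be its outer unit normal, so that $h_{u(y)}|_L$ has a local
maximum at $y$. Let $K\subset P$ be the convex hull of $f(\overline L)$, a
convex body.

\begin{lem}\label{convex}
Every tangent plane of $f|_L$ supports $K$. If $x\in L\cap U$, then
$h_{u(x)}<h_{u(x)}(x)$ on $\overline L\setminus\{x\}$.
\end{lem}
\begin{proof}
Let $y\in L$ and $u=u(y)$, and set $S_y=\{y\}$ if $y\in U$. Near $S_y$, the
surface is the graph of a concave function over a convex domain of its tangent
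plane. The maximum set of this function is a union of straight segments
through $y$, and hence equals $S_y$. So there are closed disks $D\subset L$
around $S_y$, arbitrarily close to it, with
$m_0:=\max_{\partial D}h_u<h_u(y)$. It suffices to show that $h_u\le m_0$ on
$L\setminus D$.

Suppose that $h_u(y_1)>m_0$ for some $y_1\in L\setminus D$. Choose $m_1>m_0$
below both $h_u(y)$ and $h_u(y_1)$, and a path $\beta$ in $L$ from $y$ to
$y_1$. Let $\Sigma\times[-\delta,\delta]$ be a tubular neighborhood of a
relatively compact open set $\Sigma\subset L$ containing $D\cup\beta$. The
function $h_\eta$ is critical along $L$, with Hessian $B$. So for small
$\delta$ we have $h_\eta>c$ on this neighborhood away from $\Sigma$, and
$h_u>m_1$ on $\{y,y_1\}\times[-\delta,\delta]$. For small $\e>0$, the vector
$v=\eta+\e u$ and the number $m=c+\e m_1$ contradict Lemma \ref{link}.
\end{proof}

We now look at the compact set $Y=\overline L\setminus L\subset M\setminus\Omega$.
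Call $L$ {\it regular} if $\rho=0$ at every point of $Y$ where $\eta'$ is
normal to $M$.

Almost every point of $U$ lies on a regular leaf. To see this, take a
foliation chart in $U$, with its functions $\eta(t)$ and $c(t)$. The set
$$
\{(q,t)\in M\times\R:\ \la f(q),\eta'(t)\ra=c'(t),\ \
\la f(q),\eta''(t)\ra\neq c''(t)\}
$$
is a smooth hypersurface, and the critical points of $t$ on it are those where
$\eta'(t)$ is normal at $q$. The leaves that are not regular thus correspond
to critical values of $t$, and Sard's theorem applies.

\begin{lem}\label{holes}
Let $L$ be regular and $C\subset Y$ compact and connected. Then there is a
supporting plane $\Pi\subset P$ of $K$ such that $f(C)\subset F:=\Pi\cap K$.
Moreover, given a neighborhood $W$ of $f^{-1}(F)$, all loops sufficiently
close to $C$ are null homotopic in $W$.
\end{lem}
\begin{proof}
Write $Y=Y_0\cup Y_1$, where $\eta'$ is normal to $M$ on $Y_0$ and not on
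$Y_1$. On $Y_0$, the space $f_*TM$ is parallel to $P$. At a point of $Y_1$,
\eqref{limit} shows that $A_\eta$ has rank one and kernel $\ker dh_{\eta'}$.
Since the point is not in $\Omega$, this kernel is $\Delta$. So the Gauss map
$q\mapsto f_*T_qM$, restricted to the smooth surface
$\{h_{\eta'}=c',\ dh_{\eta'}\ne0\}$, has zero differential at the points of
$Y_1$. By Sard's theorem, each matrix entry of the orthogonal projection onto
$f_*TM$ maps $Y$ to a set of measure zero. Hence $f_*TM$ is a constant
subspace $E$ along $C$.

If $E$ is parallel to $P$, then $\rho=0$ on $C$ by regularity, and we take
$\Pi=\{\rho=0\}$. Otherwise $C\subset Y_1$. For $v\perp E$, the function $h_v$
is critical along $C$, and so constant on $C$ by Sard's theorem. Thus $f(C)$
lies in the plane $\Pi=P\cap(f(q)+E)$, where $q\in C$. This plane is a limit
of tangent planes of $f|_L$, so it supports $K$.

If $\dim F=2$, the relative interior of $F$ is open in $\partial K$. It misses
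$f(L)\subset\partial K$, since $f|_L$ has no planar points, and so
$f(C)\subset\partial F$. In all cases, $f$ maps $C$ locally injectively into a
point, a segment or a closed convex curve. A compact connected metric space
that embeds locally in $\R$ is a point, an arc or a circle. If $C$ is a
circle, then $\dim F=2$ and $f|_C$ is a covering of $\partial F$, so Lemma
\ref{fill} applies. Therefore all loops in $C$ are null homotopic in $W$.
Since $C$ is an absolute neighborhood retract, the same holds for loops
close to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The vectors normal to $M$ at the points of a set of measure zero form a set of
measure zero in $\R^5$. So we can choose $v$ such that $h_v$ is a Morse
function whose critical points, which are necessarily in $U$, all lie on
regular leaves.

Let $x$ be a critical point of index two, $L$ its leaf, and
$W=\{h_v<h_v(x)\}$. We have $v=-a\xi(x)+b\eta$ with $a,b>0$. So, as a function
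on $P$, $\la\cdot,v\ra$ is a positive multiple of $\la\cdot,u(x)\ra$ plus a
constant. By Lemma \ref{convex}, $W$ contains both $\overline L\setminus\{x\}$
and $f^{-1}(K\setminus\{f(x)\})$. The only supporting plane of $K$ through
$f(x)$ is the tangent plane at $x$, and it misses $f(Y)$. So $W$ is a
neighborhood of $f^{-1}(F)$ for each face $F$ in Lemma \ref{holes}.

The surface $L$ is oriented by $u$. Exhaust it by compact connected
subsurfaces $L_j$ with $x$ in their interior. For large $j$, each component of
$\partial L_j$ is null homotopic in $W$. Indeed, otherwise a sequence of
essential components would converge in the Hausdorff sense to a compact
connected set $C\subset Y$, contradicting Lemma \ref{holes}. It follows that a
small circle around $x$ in $L$ is zero in $H_1(W,\Z)$. The Hessian of $h_v$ is
negative definite on $T_xL$, so this circle is the attaching circle of the
$2$-cell of $x$.

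Hence no $2$-cell of $h_v$ changes the first integral homology of the sublevel
sets. Neither do the cells of dimension $0$ and $3$, and a $1$-cell at most
adds a free summand. So $H_1(M,\Z)$ is free, which contradicts
$H_1(M,\Z)=\Z_k$.
\end{proof}

\section{Complete submanifolds}

We conclude with the proof of the Corollary. Besides the soul and splitting
theorems \cite{CG}, we need the following results.
\begin{itemize}
\item If $M$ is complete with nonnegative curvature and $m=\min\nu$, then
$f=f_0\times{\rm id}_{\R^m}$ is a cylinder \cite{Ha}.
\item A complete simply connected manifold with $\hat R\ge0$ is isometric to
$N\times Q$, with $N$ compact and $Q$ diffeomorphic to a Euclidean space
\cite{N1}.
\item An isometric immersion in codimension two of a product of two complete
manifolds, each of dimension at least two, is a product of hypersurfaces or
maps a complete geodesic onto a line \cite{M1}.
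\end{itemize}

By the first, we can assume that $\nu=0$ at some point $q$. Then no complete
geodesic is straight, since by the splitting theorem its direction would be
tangent to $f$ everywhere. If $M$ is compact, we apply Theorem \ref{A}, or the
Gauss--Bonnet theorem when $n=2$. If $M$ is not compact and its soul has
dimension at most one, then $M$ is a vector bundle over a point or a circle,
and so it is in our list. Assume then that $M$ is not compact and has a soul
of dimension at least two. In particular $n\ge3$.

We claim that, in any nontrivial splitting $\tilde M=M_1\times M_2$ of the
universal cover, a factor $M_1$ of dimension at least two is not flat. At a
point over $q$ we have $A+B>0$. By \eqref{flatplane}, each of $A,B$ either has
rank at most one or vanishes on one of the factors. We can assume
$\rk A\ge2$. If $A$ vanishes on $TM_1$, then $B$ is definite there. If $A$
vanishes on $TM_2$, then $B$ does not, so $B$ vanishes on $TM_1$ or has rank
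one. In both cases $A$ is definite on $TM_1$. This proves the claim.

Write $\tilde M=N\times Q$ as above. If $N$ were a point, the soul would be
aspherical, hence flat, and its universal cover would split off $\tilde M$,
contradicting the claim. So $\dim N\ge2$.

If $\dim Q\ge2$, the lift of $f$ is a product of two nonflat hypersurfaces.
These are convex and embedded by \cite{Sa}. So $M=\tilde M$ is diffeomorphic
to the product of a sphere with a Euclidean space.

If $Q=\R$, then $\pi_1(M)$ is finite because $M$ is not compact, and
$O\neq\emptyset$ because $\nu(q)=0$. By Proposition \ref{ext}, $N$ is a
sphere. The lowest and the highest of the images of two leaves under
$\pi_1(M)$ bound an invariant convex region of $K\times\R$. Its barycenter is
fixed by $\pi_1(M)$, so this group is trivial and $M=N\times\R$.

Conversely, spheres and products of two spheres have their standard
embeddings, and $\Sph^k\tilde\times\,\Sph^1$ occurs for $k\ge2$ by Theorem
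\ref{B}. There is a flat Klein bottle in $\R^4$ \cite{To}, and it is covered
by a complete flat Moebius band. The round $\RP^2$ immerses in $\R^4$ by
\cite{OA}. Taking cylinders over these examples finishes the proof. \qed

\end{document}
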